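\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Lip}{Lip}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{A Short Proof of Smooth Autonomous Exponential Mixing\\ on the Three-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
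\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang and Zhang that $\T^3$ carries a
smooth autonomous divergence-free vector field with an exponentially mixing flow
and exactly sixteen equilibria, all hyperbolic. As in their work, the field comes
from surgery on four periodic orbits of an Anosov flow, and the main step is to
recognize the surgered manifold. We do this by hand. Writing the monodromy as a
commutator of two shears, we cut the manifold into four copies of
$[0,1]\times\T^2$ glued in a cycle by the identity. No knot theory, theory of
flat manifolds or smoothing theory is needed.
\end{abstract}

\section{Introduction and main result}\label{sec:introduction}

An incompressible flow mixes well if a scalar that it carries quickly becomes
uncorrelated with every fixed observable. For a flow $\varphi^t$ on a closed
manifold $M$ with an invariant probability measure $\mu$, the relevant quantity is
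\[
\Corr_{\mu,\varphi}(f,g;t)
:=\int_M f\,(g\circ\varphi^t)\,d\mu-\int_M f\,d\mu\int_M g\,d\mu .
\]

\begin{definition}\label{def:mixing}
Given $0<\alpha<1$, we say that $\varphi^t$ is \emph{exponentially mixing for
$C^\alpha$ observables} if, for some $C_\alpha,c_\alpha>0$,
\[
|\Corr_{\mu,\varphi}(f,g;t)|
\le C_\alpha e^{-c_\alpha t}\|f\|_{C^\alpha}\|g\|_{C^\alpha},
\qquad f,g\in C^\alpha(M),\quad t\ge0 .
\]
\end{definition}

On tori, exponential mixing was first obtained with time-dependent velocity
fields that have limited regularity \cite{EZ,ELM} or are random \cite{BCG}.
Jiang and Zhang \cite{JZ} recently settled the smooth autonomous case in
dimension three. Our purpose is to give a simpler proof of their result.

\begin{theorem}[Jiang--Zhang]\label{thm:main}
There is a $C^\infty$ autonomous divergence-free vector field $X$ on $\T^3$ whose
flow is exponentially mixing for $C^\alpha$ observables, with respect to
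normalized Lebesgue measure $m$, for every $0<\alpha<1$. The field $X$ has exactly
sixteen equilibria, and all of them are hyperbolic.
\end{theorem}

We keep the construction of \cite{JZ}. The choice of the toral automorphism and
of its periodic orbits, the exchange of meridians and longitudes, and the use of
a cutoff to carry mixing across the surgery are due to Jiang and Zhang. We prove
what we need about these in Sections~\ref{sec:seed}, \ref{sec:surgery}
and~\ref{sec:completion}, and no result of \cite{JZ} is assumed. As there,
exponential mixing of the initial Anosov flow comes from the theorem of Tsujii
and Zhang \cite{TZ}.

What is new is the proof that the surgered manifold $N$ is $\T^3$. In \cite{JZ},
a quotient of $N$ by $(\Z/2\Z)^2$ is identified with a cyclic cover of $S^3$
branched over the figure-eight knot, and then with the Hantzsche--Wendt manifold.
The Hauptvermutung and the uniqueness of smoothings make this identification
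smooth, and the structure of a Bieberbach group determines the covering. We
replace this whole chain by one observation: the automorphism is a commutator of
a horizontal and a vertical shear. It follows that $N$ is obtained, by twisting
along eight annuli, from the energy level
\[
(u^2+\cos^2x)+(v^2+\cos^2y)=\tfrac32
\]
of two uncoupled pendulums. The set where the two energies agree consists of four
tori, and between consecutive tori we write down product coordinates.

There are two smaller savings. We use a time change in place of a variable roof,
so that the underlying manifold is an ordinary mapping torus from the start. We
also mollify the observables on $\T^3$, which reduces the transfer of mixing to
a single derivative bound.

\begin{remark}
Blowing up a periodic orbit of an Anosov flow and collapsing the boundary torus
in another direction goes back to Fried \cite{Fried}, and MacKay \cite{MacKay}
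used a blown-up suspension to build a steady mixing flow in a container. Trading
a Dehn twist for the regluing of a solid torus, as in Lemma~\ref{lem:piece}, is
Lickorish's device \cite{Lickorish}. Our four pieces are those of the familiar
description of $\T^3$ by a cyclic plumbing \cite{Neumann}. A close relative of
Section~\ref{sec:topology} is the presentation of $\T^3$ as zero surgery on the
Borromean rings, which can be read as a planar open book; see
\cite[Proposition~2.6]{HP} and \cite[Proposition~2.2]{Lekili}. None of these
results is used below.
\end{remark}

\paragraph{Notation.}
We write $S^1=\R/2\pi\Z$ and identify $\R^2$ with $\mathbb C$. Each closed
manifold carries a fixed Riemannian metric, whose choice affects only constants.
H\"older and Lipschitz norms include the supremum norm. A measure is called
smooth if it has a smooth positive density.

\paragraph{Organization of the paper.}
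The Anosov flow is introduced in Section~\ref{sec:seed} and the surgery in
Section~\ref{sec:surgery}. In Section~\ref{sec:topology} we recognize the
resulting manifold. Section~\ref{sec:completion} contains the mixing estimate and
the proof of Theorem~\ref{thm:main}.

\section{An exponentially mixing Anosov flow}\label{sec:seed}

\subsection{The mapping torus and the time change}

Let $\Sigma=S^1\times S^1$, with points $q=(x,y)$. For a diffeomorphism $F$ of
$\Sigma$, let $M_F$ be the quotient of $\Sigma\times\R$ by
$(q,s+1)\sim(Fq,s)$. Put
\[
B=\begin{pmatrix}13&8\\8&5\end{pmatrix},\qquad M=M_B,\qquad
P=\{0,\pi\}^2\subset\Sigma .
\]
The matrix $B$ is symmetric, with eigenvalues $e^{\pm\lambda}=9\pm4\sqrt5$. On
$\Sigma$ it fixes the four points of $P$ and the point $(\pi/2,0)$. Let
$\Gamma\subset M$ be the union of the four circles over $P$, and let $\Gamma_*$
be the circle over $(\pi/2,0)$.

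Choose a smooth function $\rho>0$ on $M$ with $\rho=1$ near $\Gamma$ and
$\rho=\sqrt2$ on $\Gamma_*$, and let $\phi^t$ be the flow of
$X_0=\rho^{-1}\partial_s$. It preserves the smooth probability measure $\mu$
proportional to $\rho\,dx\,dy\,ds$. It is a smooth time change of the suspension
of $B$, and is therefore Anosov \cite[\S17.4]{KH}.

\subsection{Decay of correlations}

We quote three results on Anosov flows.

\begin{theorem}\label{thm:anosov}
Consider a $C^\infty$ Anosov flow on a closed connected three-manifold that
preserves a smooth probability measure.
\begin{enumerate}
\item \textup{(Anosov \cite{Anosov}; see also \cite{Plante}.)} The flow is
topologically mixing or is a suspension with constant roof.
\item \textup{(Bowen--Ruelle \cite[\S\S4--5]{BR}.)} The smooth invariant
probability measure is the equilibrium measure of a H\"older potential.
\item \textup{(Tsujii--Zhang \cite[Theorem~1.1]{TZ}.)} Suppose that the flow is
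topologically mixing, and take correlations with respect to the equilibrium
measure of a H\"older potential. For each $0<\beta<1$ there is $\gamma>0$ such
that $\sup_{t\ge0}e^{\gamma t}|\Corr(h,l;t)|<\infty$ for all $h,l\in C^\beta$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:seed}
There are $C,\gamma>0$ such that, for all Lipschitz $h,l$ on $M$ and all $t\ge0$,
\[
|\Corr_{\mu,\phi}(h,l;t)|\le Ce^{-\gamma t}\|h\|_{\Lip}\|l\|_{\Lip}.
\]
\end{proposition}

\begin{proof}
In a suspension with constant roof, all periods are integer multiples of the
roof. Since $\phi^t$ has orbits of periods $1$ and $\sqrt2$, it is topologically
mixing by (i). By (ii) and (iii) with $\beta=1/2$, the continuous bilinear forms
$e^{\gamma t}\Corr_{\mu,\phi}(\cdot,\cdot\,;t)$, $t\ge0$, are pointwise bounded
on the Banach space $\Lip(M)$. The uniform boundedness principle, applied in each
variable in turn, gives the estimate.
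\end{proof}

\section{Surgery along the four periodic orbits}\label{sec:surgery}

\subsection{Old and new solid tori}

Choose $Q\in SO(2)$ with $Q^{-1}BQ=\operatorname{diag}(e^\lambda,e^{-\lambda})$.
For $p\in P$, the map
\begin{equation}\label{eq:tube}
(\xi,s)\longmapsto[\,p+B^{-s}Q\xi,\ s\,]\in M,\qquad \xi\in\R^2,
\end{equation}
is $1$-periodic in $s$. Fix $0<r_0<1$ so small that these four maps embed
$\{|\xi|\le2r_0\}\times\R/\Z$ as disjoint tubes on which $\rho=1$. In each tube,
$\mu$ is a constant multiple of $d\xi_1\,d\xi_2\,ds$, and $X_0$ is given by
\begin{equation}\label{eq:old-field}
\dot\xi_1=\lambda\xi_1,\qquad \dot\xi_2=-\lambda\xi_2,\qquad \dot s=1 .
\end{equation}

Write $\xi=re^{i\theta}$. For $r>0$ we have the new coordinates
\begin{equation}\label{eq:exchange}
(w,\theta)=(re^{2\pi is},\theta)\in\mathbb C\times S^1 .
\end{equation}
Remove the four tubes $\{r<r_0\}$ and attach four copies of
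$\{|w|\le r_0\}\times S^1$, using \eqref{eq:exchange} as the change of charts
near $r=r_0$. This is the usual surgery on $\Gamma$ with the normal framing
$(\partial_{\xi_1},\partial_{\xi_2})$. Call the resulting closed manifold $N$,
and let $K\subset N$ be the union of the four circles $\{w=0\}$. The map
\eqref{eq:exchange}, extended by the identity outside the tubes, is a
diffeomorphism
\[
\Phi:M\setminus\Gamma\longrightarrow N\setminus K .
\]
From now on, $r$ denotes the Lipschitz function on $M$ that equals $|\xi|$ on the
tubes $\{|\xi|\le r_0\}$ and $r_0$ elsewhere.

\subsection{The flow after surgery}

\begin{proposition}\label{prop:surgery}
The field $\Phi_*X_0$ extends to a smooth vector field $Y$ on $N$. Let $\psi^t$
be its flow.
\begin{enumerate}
\item We have $\Phi\circ\phi^t=\psi^t\circ\Phi$, and $\nu=\Phi_*\mu$ is a smooth
$\psi^t$-invariant probability measure on $N$.
\item The field $Y$ has exactly sixteen zeros, all hyperbolic.
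\item There is $C>0$ such that $\|D\Phi\|\le C/r$ on $M\setminus\Gamma$ and
$\mu\{r<\delta\}\le C\delta^2$ for $0<\delta\le r_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the tubes, \eqref{eq:old-field} gives $\dot r=\lambda r\cos2\theta$ and
$\dot\theta=-\lambda\sin2\theta$. Thus $\Phi_*X_0$ is given by
\begin{equation}\label{eq:new-field}
\dot w=(\lambda\cos2\theta+2\pi i)\,w,\qquad \dot\theta=-\lambda\sin2\theta ,
\end{equation}
which is smooth across $w=0$. The sets $\Gamma$ and $K$ are invariant, so $\Phi$
conjugates the flows on their complements, and $\nu$ is invariant. The density
$r\,dr\,d\theta\,ds$ equals $(2\pi)^{-1}dw_1\,dw_2\,d\theta$, so $\nu$ is smooth.
This proves (i).

Since $X_0$ never vanishes, the zeros of $Y$ lie on $K$. By \eqref{eq:new-field}
they are the points $(0,j\pi/2)$, $0\le j\le3$, in each of the four new tubes.
The eigenvalues there are $(-1)^j\lambda\pm2\pi i$ and $-2(-1)^j\lambda$, which
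proves (ii).

In the old tubes, $dw$ is bounded and $|d\theta|\le C/r$. Outside them, $D\Phi$
is bounded by compactness. Finally, $\mu\{r<\delta\}$ is a constant multiple of
$\delta^2$.
\end{proof}

\section{Recognition of the three-torus}\label{sec:topology}

We now show that $N$ is diffeomorphic to $\T^3$. We use two basic facts of
differential topology \cite[Chapters~4 and~8]{Hirsch}. By uniqueness of collars,
a manifold glued from pieces along their boundaries is determined up to
diffeomorphism by the gluing maps. By uniqueness of tubular neighborhoods, the
result of a surgery is determined up to diffeomorphism by the circles and the
homotopy classes of their normal framings.

\subsection{The monodromy as a commutator}

Choose a smooth function $\tau:\R\to\R$ that vanishes near $[-\pi/3,\pi/3]$ and
satisfies $\tau(y+\pi)=\tau(y)+2\pi$. Define diffeomorphisms of $\Sigma$ by
\[
H(x,y)=(x+\tau(y),y),\qquad V(x,y)=(x,y+\tau(x)),\qquad F=HV^{-1}H^{-1}V .
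\]
The map $H$ is the identity near $\{|\cos y|\ge1/2\}$, and $V$ is the identity
near $\{|\cos x|\ge1/2\}$. In particular, both are the identity near
\[
\Delta=\{\sin^2x+\sin^2y\le3/4\},
\]
which is a union of four disjoint discs centered at the points of $P$.

\begin{lemma}\label{lem:commutator}
The manifold $N$ is diffeomorphic to the result of surgery on $M_F$ along
$P\times\R/\Z$ with the constant framing $(\partial_x,\partial_y)$.
\end{lemma}

\begin{proof}
For $0\le k\le2$, define $H_k,V_k,F_k$ as above with $\tau$ replaced by
\[
\tau_k(y)=ky+(1-k/2)\,\tau(y).
\]
We still have $\tau_k(0)=0$ and $\tau_k(y+\pi)=\tau_k(y)+2\pi$, so these maps are
diffeomorphisms of $\Sigma$ fixing each point of $P$. At these points
\[
DH_k=\begin{pmatrix}1&k\\0&1\end{pmatrix}=(DV_k)^{\mathsf T},
\quad\text{hence}\quad
DF_k=B_k:=J_k^{\mathsf T}J_k,\qquad
J_k=\begin{pmatrix}1-k^2&-k\\k&1\end{pmatrix}.
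\]
Thus every $B_k$ is symmetric and positive definite. Moreover $F_0=F$ and
$B_0=I$, while $F_2$ is linear with matrix $B_2=B$.

Take a smooth function $k:[0,1]\to[0,2]$ equal to $0$ near $0$ and to $2$ near
$1$. Then
\[
[q,s]\longmapsto[F^{-1}F_{k(s)}q,\ s],\qquad 0\le s\le1,
\]
is a diffeomorphism $M_B\to M_F$: in the coordinates $(q,s)$ with $|s|$ small it
is the identity. It sends $\Gamma$ to $P\times\R/\Z$, and it sends the framing
$B^{-s}Q$ of \eqref{eq:tube} to $B_{k(s)}B^{-s}Q$. Positive definite matrices
form a convex set, so the matrices
\[
\bigl((1-a)B_{k(s)}+aB^s\bigr)B^{-s}Q,\qquad 0\le a\le1,
\]
are invertible. They equal $Q$ at $s=0$ and $s=1$. They therefore deform our
framing to the constant framing $Q$, which can be rotated to $I$.
\end{proof}

\subsection{An explicit hypersurface}

On $\Sigma\times\R^2$, with coordinates $(x,y,u,v)$, set
\[
z_1=\cos x+iu,\qquad z_2=\cos y+iv,\qquad
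E=\{|z_1|^2+|z_2|^2=3/2\}.
\]
The critical values of $|z_1|^2+|z_2|^2$ are $0,1,2$, so $E$ is a closed
three-manifold. Its subset $\{v=0,\ |\cos y|\le1/2\}$ consists of four annuli,
distinguished by the signs of $u$ and $\sin y$, and $(x,y)$ are coordinates on
each. We call them the \emph{$H$-annuli}. In the same way,
$\{u=0,\ |\cos x|\le1/2\}$ consists of four \emph{$V$-annuli}. The eight annuli
are pairwise disjoint.

\begin{lemma}\label{lem:model}
The manifold $N$ is diffeomorphic to the manifold $E'$ obtained by cutting $E$
along these annuli and regluing as follows:
\begin{enumerate}
\item on each $H$-annulus, the point $q$ on the side $v<0$ is glued to $H(q)$ on
the side $v>0$;
\item on each $V$-annulus, the point $q$ on the side $u<0$ is glued to $V(q)$ on
the side $u>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=v+iu$. The equation of $E$ becomes
\[
\sin^2x+\sin^2y=\tfrac12+|w|^2 .
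\]
Over $\Sigma\setminus\operatorname{int}\Delta$, it determines $|w|\ge1/2$.
Writing $w=|w|e^{2\pi is}$ identifies this part of $E$ with
$(\Sigma\setminus\operatorname{int}\Delta)\times\R/\Z$. On the disc of $\Delta$
centered at $p=(p_1,p_2)$, use the coordinate $\xi=\sin(x-p_1)+i\sin(y-p_2)$,
whose derivative at $p$ is the identity. Over this disc the equation is
$|\xi|^2=\frac12+|w|^2$ with $|w|\le1/2$, so this part of $E$ is a solid torus
with coordinates $(w,\arg\xi)$. Comparing with \eqref{eq:exchange}, we see that
$E$ is the result of surgery on $\Sigma\times\R/\Z$ along $P\times\R/\Z$ with the
constant framing.

Now $M_F$ is obtained from $\Sigma\times\R/\Z$ by cutting at
$s=0,\frac14,\frac12,\frac34$ and regluing, in the direction of increasing $s$,
by $V,H^{-1},V^{-1},H$, respectively. These maps are the identity near $\Delta$,
so the regluing may be done after the surgery. At the four cuts,
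$u=|w|\sin2\pi s$ and $v=|w|\cos2\pi s$ change sign in the following order: $u$
becomes positive, $v$ becomes negative, $u$ becomes negative, $v$ becomes
positive. The regluing is therefore the one in (i) and (ii), and
Lemma~\ref{lem:commutator} applies.
\end{proof}

\subsection{Four product pieces}

Let $\theta_j=\arg z_j$. On the subset $\{|z_1|^2=|z_2|^2=3/4\}$ of $E$, neither
$\sin x$ nor $\sin y$ vanishes. This subset consists of four tori
$T_{\varepsilon\sigma}$, where $\varepsilon,\sigma\in\{\pm1\}$ are the signs of
$\sin x$ and $\sin y$, and $(\theta_1,\theta_2)$ are coordinates on each. The
tori divide $E$ into the four pieces
\[
\{|z_2|\le|z_1|,\ \sigma\sin y>0\},\qquad
\{|z_1|\le|z_2|,\ \varepsilon\sin x>0\}.
\]
A piece of the first kind is bounded by $T_{+\sigma}$ and $T_{-\sigma}$, and one
of the second kind by $T_{\varepsilon+}$ and $T_{\varepsilon-}$. The $H$-annuli
lie in $\{|z_2|\le1/2\}$ and the $V$-annuli in $\{|z_1|\le1/2\}$. Hence they miss
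the tori, which also divide $E'$ into four pieces.

\begin{lemma}\label{lem:piece}
Each piece of $E'$ admits a diffeomorphism onto $[0,1]\times S^1\times S^1$ whose
last two components equal $(\theta_1,\theta_2)$ on both boundary tori.
\end{lemma}

\begin{proof}
The definition of $E'$ is symmetric under the exchange of $(x,u)$ and $(y,v)$, so
it suffices to treat the piece $\{|z_2|\le|z_1|,\ \sigma\sin y>0\}$. Here $z_2$
determines $(y,v)$. The part where $|z_2|\ge1/2$ is unaffected by the regluing.
In the coordinates $((x,u),\theta_2)$ it is $A_0\times S^1$, where
\[
A_0=\{(x,u)\in S^1\times\R:\ 3/4\le\cos^2x+u^2\le5/4\}.
\]
The surface $A_0$ is a cylinder with two holes, centered at $(\pm\pi/2,0)$. The
two ends of the cylinder are the circles $u=\pm(5/4-\cos^2x)^{1/2}$, which we
parametrize by $x$. On $A_0\times S^1$ we replace $\theta_2$ by the circle
coordinate
\begin{equation}\label{eq:eta}
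\eta=\theta_2-\sigma x .
\end{equation}

\emph{Step 1: the product structure extends.}
In $E$, the remaining part $\{|z_2|\le1/2\}$ of the piece consists of two solid
tori, one for each sign of $u$, with coordinates $(x,z_2)$. Each is cut along
$v=0$ and reglued by $H$. The result is again a solid torus, with coordinates
$(x',z_2)$, where
\[
x'=x\ \text{ on the half }v\ge0,\qquad
x'=x+\tau(y)\ \text{ on the half }v\le0 .
\]
On its boundary, $x'=x+b(\theta_2)$ for a smooth map $b:S^1\to S^1$ that vanishes
on $[0,\pi]$. As $\theta_2$ goes from $\pi$ to $2\pi$, $\cos y$ increases from
$-1/2$ to $1/2$. Thus $y$ goes from $2\sigma\pi/3$ to $\sigma\pi/3$, and
$\tau(y)$ from $2\sigma\pi$ to $0$. So $b$ has degree $-\sigma$, and
$b(\theta_2)+\sigma\theta_2$ lifts to a smooth function $\tilde b:S^1\to\R$.

Take a smooth function $\chi$ equal to $0$ near $0$ and to $1$ near $1/2$. On the
reglued solid torus, introduce successively the coordinates
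\[
\eta=\sigma\bigl(\chi(|z_2|)\,\tilde b(\theta_2)-x'\bigr)\in S^1,
\qquad \zeta=z_2e^{-i\eta},
\]
in place of $x'$ and $z_2$. They identify it with $\{|\zeta|\le1/2\}\times S^1$.
On its boundary, $\eta$ agrees with \eqref{eq:eta}, and
$\zeta=\frac12e^{i\sigma x}$ depends only on $x$. The whole piece is therefore a
product $A\times S^1$, with circle coordinate $\eta$, where $A$ is $A_0$ with a
disc attached to each end of the cylinder. This surface is a sphere with two
holes, that is, an annulus.

\emph{Step 2: the boundary coordinates.}
The map $(x,u)\mapsto z_1$ has Jacobian $-\sin x$, which has opposite signs on
the two holes. Hence $\theta_1$ runs clockwise around one hole and
counterclockwise around the other, so it runs in the same direction along the two
ends of the annulus $A$. We can thus choose a diffeomorphism
$(a,\tilde\theta_1):A\to[0,1]\times S^1$ with $\tilde\theta_1=\theta_1$ on
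$\partial A$.

On $\partial A$ we have $\sin x\ne0$, so $x$ has a smooth real representative in
$(-\pi,\pi)$ there. Extend it to a smooth function $\tilde x:A\to\R$. Then
\[
(a,\ \tilde\theta_1,\ \eta+\sigma\tilde x):
A\times S^1\longrightarrow[0,1]\times S^1\times S^1
\]
is a diffeomorphism, and by \eqref{eq:eta} it has the required boundary values.
\end{proof}

\begin{proposition}\label{prop:torus}
The manifold $N$ is diffeomorphic to $\T^3$.
\end{proposition}

\begin{proof}
The four pieces of $E'$ join the tori in the cyclic order
$T_{++},T_{-+},T_{--},T_{+-}$. By Lemma~\ref{lem:piece}, $E'$ consists of four
copies of $[0,1]\times S^1\times S^1$ glued end to end in a cycle by the identity
of $S^1\times S^1$. So $E'$ is diffeomorphic to $\T^3$, and
Lemma~\ref{lem:model} gives the same for $N$.
\end{proof}

\section{Transfer of mixing and completion of the proof}\label{sec:completion}

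By Moser's theorem \cite{Moser}, any smooth probability measure on $\T^3$ is
carried to $m$ by a diffeomorphism. Together with Proposition~\ref{prop:torus},
this gives a diffeomorphism $N\to\T^3$ that carries $\nu$ to $m$. We use it to
identify $(N,\nu)$ with $(\T^3,m)$. The conclusions of
Proposition~\ref{prop:surgery} are unchanged, apart from the value of $C$.

\begin{proposition}\label{prop:transfer}
For every $0<\alpha<1$, the flow $\psi^t$ on $(\T^3,m)$ is exponentially mixing
for $C^\alpha$ observables, with $c_\alpha=\alpha\gamma/(4+\alpha)$, where
$\gamma$ is as in Proposition~\ref{prop:seed}.
\end{proposition}

\begin{proof}
Let $\|f\|_{C^\alpha},\|g\|_{C^\alpha}\le1$ and $0<\delta\le r_0$. Constants
below do not depend on $f,g,\delta$ or $t$. The mollification $f_\delta$ of $f$
at scale $\delta$ satisfies
\[
|f_\delta|\le1,\qquad |f-f_\delta|\le C\delta^\alpha,\qquad
|Df_\delta|\le C/\delta .
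\]
Define $h=\min\{1,r/\delta\}\,(f_\delta\circ\Phi)$ on $M\setminus\Gamma$, and
$h=0$ on $\Gamma$. Then $h$ is continuous and $|h|\le1$. By
Proposition~\ref{prop:surgery}(iii), its local Lipschitz constant at any point
outside $\Gamma$ is at most
\[
\frac C\delta+\frac r\delta\cdot\frac C\delta\cdot\frac Cr\le C'\delta^{-2}.
\]
Integrate this along a minimizing geodesic, omitting the part between its first
and last points on $\Gamma$ if there are any. This gives the first of the bounds
\[
\|h\|_{\Lip}\le C\delta^{-2},\qquad
\|f\circ\Phi-h\|_{L^1(\mu)}\le C\delta^\alpha .
\]
The second follows from $|f-f_\delta|\le C\delta^\alpha$ and
$\mu\{r<\delta\}\le C\delta^2$. Define $l$ from $g$ in the same way.

By Proposition~\ref{prop:surgery}(i),
$\Corr_{m,\psi}(f,g;t)=\Corr_{\mu,\phi}(f\circ\Phi,g\circ\Phi;t)$. All the
functions involved are bounded by $1$, and $\mu$ is invariant. Hence
\begin{align*}
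|\Corr_{m,\psi}(f,g;t)|
&\le2\|f\circ\Phi-h\|_{L^1(\mu)}+2\|g\circ\Phi-l\|_{L^1(\mu)}
   +|\Corr_{\mu,\phi}(h,l;t)|\\
&\le C\delta^\alpha+C\delta^{-4}e^{-\gamma t},
\end{align*}
by Proposition~\ref{prop:seed}. Now take $\delta=r_0e^{-\gamma t/(4+\alpha)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the field $Y$, regarded as a field on $\T^3$ by the identification
above. By Proposition~\ref{prop:surgery}, it is smooth and has exactly sixteen
equilibria, all hyperbolic. Its flow preserves $m$, so it is divergence-free.
Proposition~\ref{prop:transfer} gives exponential mixing for every $0<\alpha<1$.
\end{proof}

\end{document}
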